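\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Symp}{\operatorname{Sp}}
\newcommand{\Dcal}{\mathcal D}

\title[A short proof of Rohrbach's conjecture]{A Short Proof of Rohrbach's Conjecture\\ for Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang's weighted form of Rohrbach's conjecture has a short proof. The theorem says that, for nonnegative weights $\alpha_1,\ldots,\alpha_h$ of sum $1$, any finite group $G$ can be written as
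\[
G=A_1\cdots A_h,
\qquad
|A_1|\leq |G|^{\alpha_1},
\qquad
|A_i|\leq C|G|^{\alpha_i}\quad(i\geq2),
\]
with $C$ absolute. It is deduced here from a single fact: every finite simple group has a nontrivial transitive action in which some solvable subgroup has boundedly many orbits. For the classical groups this fact follows from Witt's lemma.
\end{abstract}

\maketitle

\section{Introduction}

An $h$-basis of a finite group $G$ is a subset $A$ with $A^h=G$. Counting products shows that such a set has at least $|G|^{1/h}$ elements. Rohrbach's conjecture, which goes back to \cite{Rohrbach1,Rohrbach2}, says that this bound can always be attained up to a factor depending only on $h$.

Kozma and Lev settled the case $h=2$ in \cite{KozmaLev1992}. For general $h$, nilpotent groups were treated by Jia \cite{Jia}, and groups with cyclic or alternating composition factors by Kozma and Lev \cite{KozmaLev}, whose result allows factors of unequal sizes. An unpublished extension by Pyber to linear and symplectic composition factors is recorded in \cite[Section~7]{BGKL}. Yang \cite{Yang} recently proved the conjecture in full, in the following two forms.

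\begin{theorem}[Yang]\label{thm:global}
For some absolute constant $C\geq1$, every finite group $G$ has the following property. Whenever $h\geq1$ and $\alpha_1,\ldots,\alpha_h$ are nonnegative real numbers of sum $1$, one can write $G=A_1\cdots A_h$ with subsets $A_i\subseteq G$ satisfying
\[
|A_1|\leq |G|^{\alpha_1},
\qquad
|A_i|\leq C|G|^{\alpha_i}\quad(2\leq i\leq h).
\]
\end{theorem}

\begin{theorem}[Yang]\label{thm:rohrbach}
With the same $C$, every finite group $G$ has, for each $h\geq1$, an $h$-basis with at most $\bigl(1+C(h-1)\bigr)|G|^{1/h}$ elements.
\end{theorem}

This paper gives a simpler proof of these theorems. All the information it needs about simple groups is contained in the next statement.

\begin{theorem}\label{thm:orbits}
There is a positive integer $k$ such that every finite simple group $G$ has a proper subgroup $H$ and a solvable subgroup $S$ with at most $k$ orbits on $G/H$.
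\end{theorem}

The proof in \cite{Yang} decomposes the classical groups family by family, using exact transversals. These come from a corrected Singer cycle for the linear groups, from reduced words in the Weyl group of type $B_m$ for four further families, and from a factorization theorem of Burness and Li, followed by a descent to a subgroup of index at most two, for the orthogonal groups of plus type. In each case the structure of the stabilizer is then analyzed.

Two observations remove the need for this work. First, exactness is unnecessary: boundedly many orbits can be covered separately, and the coverings merged by taking unions. One construction then serves for all unitary, symplectic, and orthogonal groups of Witt index at least two, in every characteristic. Second, the induction can run over all finite groups at once, so nothing has to be known about $H$ except that it is proper. Like \cite{Yang}, the proof uses the classification of finite simple groups. Its other inputs are textbook facts, chiefly Witt's lemma and the Bruhat decomposition. It does not recover the small values of $C$ that \cite{Yang} obtains for individual classical families.

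Several ingredients come from earlier work. The constant-free first factor, and its use in Lemma~\ref{lem:tower}, are due to Kozma and Lev \cite{KozmaLev}; see also \cite[Lemma~2.2]{Yang}. Lemma~\ref{lem:solvable} is a variant of \cite[Lemmas~2.3 and~2.8]{Yang}, which Yang applies to a transitive solvable subgroup in plus type. Both lemmas are proved in full below. The subgroups in Sections~3 and~4 are modifications of the solvable factors, built from a unipotent radical and a Singer cycle, studied by Li and Xia \cite[Chapter~5]{LiXia} and by Burness and Li \cite{BurnessLi}. Double cosets and Singer subgroups have also been used for the related problem of minimal logarithmic signatures \cite{LempkenTrung,SSM}.

Section~2 shows how to decompose a coset space on which a solvable group has few orbits. Sections~3--5 find such actions for the groups of Lie type, and Section~6 deduces the three theorems.

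\section{Decomposition lemmas for coset spaces}

All groups are finite, and $G/H$ denotes the set of left cosets $gH$. The following is a relative version of the property used in \cite{KozmaLev,Yang}.

\begin{definition}\label{def:C}
Let $H\leq G$ and $C\geq1$. The pair $(G,H)$ has property $\Dcal_C$ if, for all $h\geq1$ and all real $x_1,\ldots,x_h\geq1$ with $x_1\cdots x_h\geq|G:H|$, there are $A_1,\ldots,A_h\subseteq G$ with
\[
G=A_1\cdots A_hH,
\qquad
|A_1|\leq x_1,
\qquad
|A_i|\leq Cx_i\quad(2\leq i\leq h).
\]
\end{definition}

For $h=1$ a transversal meets this requirement, so only $h\geq2$ ever needs checking.

\begin{lemma}\label{lem:tower}
Let $K\leq H\leq G$. If $(G,H)$ and $(H,K)$ have property $\Dcal_C$, then so does $(G,K)$.
\end{lemma}

\begin{proof}
Suppose that $x_1\cdots x_h\geq|G:K|$, and let $j\geq1$ be least with $x_1\cdots x_j\geq|G:H|$. Put
\[
a=\frac{|G:H|}{x_1\cdots x_{j-1}},
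\qquad
b=\frac{x_j}{a}.
\]
Then $a,b\geq1$ and $bx_{j+1}\cdots x_h\geq|H:K|$. The lists $x_1,\ldots,x_{j-1},a$ and $b,x_{j+1},\ldots,x_h$ therefore yield decompositions
\[
G=A_1\cdots A_{j-1}A'H,
\qquad
H=A''A_{j+1}\cdots A_hK.
\]
Set $A_j=A'A''$, so that $G=A_1\cdots A_hK$. Since $A''$ is a first factor, $|A''|\leq b$. Hence $|A_j|\leq Cab=Cx_j$, and $|A_1|\leq ab=x_1$ if $j=1$. The other sets already satisfy the required bounds.
\end{proof}

\begin{lemma}\label{lem:solvable}
If $S$ is solvable and $J\leq S$, then $(S,J)$ has property $\Dcal_3$.
\end{lemma}

\begin{proof}
Use induction on $|S|$, the case $S=1$ being clear. Let $N$ be a normal subgroup of prime index $p$ in $S$. If $J\not\leq N$, then $S=NJ$ and $|S:J|=|N:N\cap J|$, so the sets that induction supplies for $(N,N\cap J)$ also serve for $(S,J)$.

If $J\leq N$, then induction and Lemma~\ref{lem:tower} leave only the pair $(S,N)$ to consider. Let $h\geq2$ and $x_1\cdots x_h\geq p$. Put $b_1=\lfloor x_1\rfloor$ and $b_i=\lceil2x_i\rceil$ for $i\geq2$. Then
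\[
x_1/2\leq b_1\leq x_1,
\qquad
2x_i\leq b_i\leq3x_i\quad(i\geq2),
\]
and so $b_1\cdots b_h\geq p$. Fix $g\in S\setminus N$ and let
\[
A_i=\{g^{t\,b_1\cdots b_{i-1}}:0\leq t<b_i\}.
\]
By mixed-radix expansion, $A_1\cdots A_h$ contains $1,g,\ldots,g^{p-1}$. Thus $S=A_1\cdots A_hN$, with $|A_i|\leq b_i$.
\end{proof}

\begin{lemma}\label{lem:union}
Let $H\leq G$ and let $k$ be a positive integer. If a solvable subgroup $S\leq G$ has at most $k$ orbits on $G/H$, then $(G,H)$ has property $\Dcal_{3k^2}$.
\end{lemma}

\begin{proof}
Let $h\geq2$ and $x_1\cdots x_h\geq|G:H|$. Write $G=\bigcup_{t=1}^kSg_tH$, allowing repetitions. The stabilizer $J_t$ of $g_tH$ in $S$ has index at most $|G:H|$. So Lemma~\ref{lem:solvable} applies to $(S,J_t)$ with the list
\[
\max\{1,x_1/k\},\quad kx_2,\quad x_3,\ \ldots,\ x_h.
\]
After the last of the resulting sets is multiplied on the right by $g_t$, the equality $J_tg_tH=g_tH$ gives
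\[
Sg_tH=A_{t,1}\cdots A_{t,h}H.
\]
If $x_1\geq k$, then $|A_{t,1}|\leq x_1/k$. If $x_1<k$, then $A_{t,1}$ has a single element; absorb it into $A_{t,2}$, so that $A_{t,1}=\{1\}$ for every $t$. In both cases the unions $A_i=\bigcup_tA_{t,i}$ satisfy $G=A_1\cdots A_hH$ and
\[
|A_1|\leq x_1,
\qquad
|A_2|\leq3k^2x_2,
\qquad
|A_i|\leq3kx_i\quad(i\geq3).\qedhere
\]
\end{proof}

\section{Linear groups}

A \emph{point} of a vector space is a one-dimensional subspace.

\begin{proposition}\label{prop:linear}
Let $F$ be a finite field and $m\geq2$. Then $\SL_m(F)$ has a solvable subgroup $R$ with two orbits on the points of $F^m$ and two orbits on its hyperplanes.
\end{proposition}

\begin{proof}
Let $E$ be the extension of $F$ of degree $m-1$, realized as a field of $(m-1)\times(m-1)$ matrices over $F$. For a nonzero column $v$, the map $z\mapsto zv$ from $E$ to $F^{m-1}$ is injective, hence bijective. Thus the Singer group $E^\times$ is transitive on nonzero columns, and likewise on nonzero rows. Let $R$ be the group of all matrices
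\[
g=\begin{pmatrix}(\det z)^{-1}&b\\0&z\end{pmatrix},
\qquad z\in E^\times,\quad b\text{ a row of length }m-1.
\]
The homomorphism $g\mapsto z$ has abelian kernel and abelian image, so $R$ is solvable. For a nonzero column $v$ and a nonzero row $u$, both of length $m-1$,
\[
g\begin{pmatrix}0\\v\end{pmatrix}=\begin{pmatrix}bv\\zv\end{pmatrix},
\qquad
(1,0)\,g=\bigl((\det z)^{-1},b\bigr),
\qquad
(0,u)\,g=(0,uz).
\]
The group $R$ fixes the first coordinate axis, and the first formula shows that it is transitive on the other points. Hyperplanes correspond to nonzero rows of length $m$ up to scalars. By the other two formulas these form two orbits, according to whether the first entry vanishes.
\end{proof}

\section{Unitary, symplectic, and orthogonal groups}

Let $V$ be a finite vector space with a nondegenerate form $(\ ,\ )$, linear in its first argument, which is Hermitian, alternating, or the polar form of a quadratic form. In the last case isometries are required to preserve the quadratic form, and a vector is \emph{singular} if the quadratic form vanishes on it. In the other cases $v$ is singular if $(v,v)=0$. A subspace $W$ is \emph{totally singular} if its vectors are singular and $W\subseteq W^\perp$. The largest dimension of such a subspace is the \emph{Witt index}. Witt's lemma states that every bijective linear isometry between two subspaces of $V$ extends to an isometry of $V$ \cite[Theorem~7.4]{Taylor}.

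\begin{lemma}\label{lem:polar}
If $V$ has Witt index $m\geq2$, then some solvable group of isometries of determinant $1$ has at most four orbits on the singular points of $V$.
\end{lemma}

\begin{proof}
Fix a totally singular subspace $W$ of dimension $m$, and take $R\leq\SL(W)$ from Proposition~\ref{prop:linear}. Let $S$ be the group of isometries of $V$ that preserve $W$, act on $W$ as an element of $R$, and act trivially on $W^\perp/W$.

The form pairs $V/W^\perp$ perfectly with $W$. In dual bases, an element $g\in S$ therefore acts on $V/W^\perp$ by the inverse transpose of $g|_W$, with conjugated entries in the Hermitian case. It follows that $\det g=1$. It also follows that the kernel of the restriction map $S\to R$ acts trivially on each factor of the chain $0\subseteq W\subseteq W^\perp\subseteq V$. This kernel is thus unitriangular, and $S$ is solvable.

On $W^\perp$, the values of the forms depend only on cosets modulo $W$. Hence
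\begin{equation}\label{eq:isometry}
\text{a linear bijection $\tau$ of $W^\perp$ with $\tau u-u\in W$ for all $u$ is an isometry.}
\end{equation}
In particular, any $r\in R$, extended by the identity on a complement to $W$ in $W^\perp$, is an isometry of $W^\perp$. By Witt's lemma, $S\to R$ is surjective. So $S$ has two orbits on the points of $W$ and two orbits on the hyperplanes of $W$.

Now let $\langle v\rangle$ be a singular point outside $W$. Maximality of $W$ gives $v\notin W^\perp$, so $W\cap v^\perp$ is a hyperplane of $W$. The map $\langle v\rangle\mapsto W\cap v^\perp$ commutes with the action of $S$. It remains to prove that two singular points $\langle v\rangle,\langle v'\rangle$ with the same image $Y$ lie in one $S$-orbit, for then there are at most two orbits outside $W$.

Choose $w\in W\setminus Y$ and rescale $v,v'$ so that $(w,v)=(w,v')=1$. The linear functional $\lambda(u)=(u,v)-(u,v')$ then vanishes on $W=Y\oplus\langle w\rangle$. Define
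\[
\tau u=u+\lambda(u)w\qquad(u\in W^\perp).
\]
This map is the identity on $W$ and on $W^\perp/W$, so it is bijective, and it is an isometry by \eqref{eq:isometry}. Moreover,
\[
(\tau u,v')=(u,v')+\lambda(u)=(u,v)\qquad(u\in W^\perp).
\]
Since $v$ and $v'$ are singular, setting $\tau v=v'$ gives an isometry from $W^\perp\oplus\langle v\rangle$ onto $W^\perp\oplus\langle v'\rangle$. Witt's lemma extends it to $V$. The extension belongs to $S$ and takes $v$ to $v'$.
\end{proof}

\begin{proposition}\label{prop:classical}
Let $G$ be a simple unitary, symplectic, or orthogonal group of Witt index at least $2$. Then $G$ has a nontrivial transitive action in which a solvable subgroup has at most eight orbits.
\end{proposition}

\begin{proof}
The standard facts used here can be found in \cite[Chapter~2]{KleidmanLiebeck}. Orthogonal groups of odd dimension in characteristic $2$ are isomorphic to symplectic groups. So $G$ is the quotient by scalars of $X=\SU(V)$, $\Symp(V)$, or $\Omega(V)$, with $V$ as above. The group $X$ is transitive on the singular points, and it has index at most $2$ in the group of isometries of determinant $1$. If $S$ is the group in Lemma~\ref{lem:polar}, then $|S:S\cap X|\leq2$, so each $S$-orbit splits into at most two orbits of $S\cap X$. The image of $S\cap X$ in $G$ is the required subgroup.
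\end{proof}

\section{Exceptional groups and groups of rank one}

The simple classical groups of Witt index $1$ are $\PSU_3(q)$ and groups isomorphic to some $\PSL_2(q)$. The derived groups $\Symp_4(2)'$, $G_2(2)'$, and ${}^2G_2(3)'$ are regarded as the alternating group of degree $6$, as $\PSU_3(3)$, and as $\PSL_2(8)$, respectively. The Tits group ${}^2F_4(2)'$ is counted among the sporadic groups. With these conventions, the next result covers the remaining simple groups of Lie type.

\begin{proposition}\label{prop:exceptional}
Let $G$ be a simple group which is $\PSU_3(q)$ or of exceptional Lie type, twisted or untwisted. Then $G$ has a proper solvable subgroup $B$ with fewer than $10^9$ orbits on $G/B$.
\end{proposition}

\begin{proof}
Let $B$ be a Borel subgroup. It is an extension of a group of prime-power order by an abelian group, so it is solvable and therefore proper. The Bruhat decomposition puts the double cosets $BgB$ in bijection with the Weyl group of the $BN$-pair of $G$ \cite[Chapters~8 and~13]{Carter}. The largest Weyl group that occurs here is that of type $E_8$, of order $696729600$.
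\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
It suffices to find a nontrivial transitive action of $G$ in which a solvable subgroup has boundedly many orbits, since $H$ can then be a point stabilizer. The classification of finite simple groups \cite{Wilson} leaves four cases.

If $G$ has prime order, take the regular action and $S=G$. If $G$ is alternating of degree $n\geq5$, it contains a cycle of length $n$ or $n-1$, whichever is odd, and this cycle has at most two orbits in the natural action. If $G$ is of Lie type, use Proposition~\ref{prop:linear} for $\PSL_m(q)$ acting on points, and Propositions~\ref{prop:classical} and~\ref{prop:exceptional} otherwise. For the finitely many sporadic groups, take the regular action and $S=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $C=3k^2$, with $k$ as in Theorem~\ref{thm:orbits}. Putting $x_i=|G|^{\alpha_i}$ shows that it is enough to prove property $\Dcal_C$ for $(G,1)$. This is done by induction on $|G|$, the case $G=1$ being clear.

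Let $N$ be a maximal normal subgroup of $G$. By Theorem~\ref{thm:orbits} and Lemma~\ref{lem:union}, the simple group $G/N$ has a proper subgroup $H/N$ such that $(G/N,H/N)$ has property $\Dcal_C$. Choose one preimage in $G$ for each element of each set in a decomposition for this pair. Since $N\leq H$, the lifted sets form a decomposition for $(G,H)$, and the index is unchanged. Thus $(G,H)$ has property $\Dcal_C$. So does $(H,1)$, by induction, and Lemma~\ref{lem:tower} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rohrbach}]
Take all weights equal to $1/h$ in Theorem~\ref{thm:global}. The union of the resulting sets $A_1,\ldots,A_h$ is an $h$-basis, and their sizes sum to at most $\bigl(1+C(h-1)\bigr)|G|^{1/h}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGKL}
L.~Babai, A.~G\'al, P.~G. Kimmel and S.~V. Lokam,
\emph{Communication complexity of simultaneous messages},
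SIAM J. Comput. \textbf{33} (2003), 137--166.

\bibitem{BurnessLi}
T.~C. Burness and C.~H. Li,
\emph{On solvable factors of almost simple groups},
Adv. Math. \textbf{377} (2021), 107499; arXiv:1910.00644.

\bibitem{Carter}
R.~W. Carter,
\emph{Simple Groups of Lie Type},
Wiley, London, 1972.

\bibitem{Jia}
X.-D. Jia,
\emph{Thin bases for finite nilpotent groups},
J. Number Theory \textbf{41} (1992), 303--313.

\bibitem{KleidmanLiebeck}
P.~Kleidman and M.~Liebeck,
\emph{The Subgroup Structure of the Finite Classical Groups},
London Math. Soc. Lecture Note Ser. 129, Cambridge University Press, 1990.

\bibitem{KozmaLev1992}
G.~Kozma and A.~Lev,
\emph{Bases and decomposition numbers of finite groups},
Arch. Math. \textbf{58} (1992), 417--424.

\bibitem{KozmaLev}
G.~Kozma and A.~Lev,
\emph{On $h$-bases and $h$-decompositions of the finite solvable and alternating groups},
J. Number Theory \textbf{49} (1994), 385--391.

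\bibitem{LempkenTrung}
W.~Lempken and Tran van Trung,
\emph{On minimal logarithmic signatures of finite groups},
Experiment. Math. \textbf{14} (2005), 257--269.

\bibitem{LiXia}
C.~H. Li and B.~Xia,
\emph{Factorizations of almost simple groups with a solvable factor, and Cayley graphs of solvable groups},
Mem. Amer. Math. Soc. \textbf{279} (2022); arXiv:1408.0350.

\bibitem{Rohrbach1}
H.~Rohrbach,
\emph{Ein Beitrag zur additiven Zahlentheorie},
Math. Z. \textbf{42} (1937), 1--30.

\bibitem{Rohrbach2}
H.~Rohrbach,
\emph{Anwendung eines Satzes der additiven Zahlentheorie auf eine gruppentheoretische Frage},
Math. Z. \textbf{42} (1937), 538--542.

\bibitem{SSM}
N.~Singhi, N.~Singhi and S.~Magliveras,
\emph{Minimal logarithmic signatures for finite groups of Lie type},
Des. Codes Cryptogr. \textbf{55} (2010), 243--260.

\bibitem{Taylor}
D.~E. Taylor,
\emph{The Geometry of the Classical Groups},
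Heldermann, Berlin, 1992.

\bibitem{Wilson}
R.~A. Wilson,
\emph{The Finite Simple Groups},
Graduate Texts in Mathematics 251, Springer, London, 2009.

\bibitem{Yang}
Y.~Yang,
\emph{Rohrbach's conjecture for finite groups},
arXiv preprint, November 2026.

\end{thebibliography}

\end{document}
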